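\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}^2}
\newcommand{\D}{\textup{D}}
\newcommand{\dd}{\textup{d}}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{A short proof of the existence of a singular polyconvex minimizer in two dimensions}}
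\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerra and Tione showed that a certain Lipschitz map from the disc to $\R^6$, which is not $C^1$, uniquely minimizes a smooth, strongly polyconvex functional. We give a short and elementary proof of their theorem. The integrand is given by a single formula and is real-analytic.
\end{abstract}

\section{Introduction}

This note is about the regularity of minimizers of
\[
\int_{\B}F(\D v)\,\dd x,\qquad v\colon \B\to\R^m,
\]
where $\B\subset\R^2$ is the unit disc and $F\colon\R^{m\times2}\to\R$ is smooth, has bounded second derivatives, and satisfies the following form of Ball's condition \cite{Ball}.

\begin{definition}
We call $F$ \emph{polyconvex} if $F(A)$ can be written as a convex function of the entries and the $2\times2$ minors of $A$. We call it \emph{strongly polyconvex} if $F(A)-\varepsilon|A|^2$ is polyconvex for some $\varepsilon>0$.
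\end{definition}

Minimizers of such functionals are smooth off a closed null set \cite{Evans}, which has less than full Hausdorff dimension \cite{KM,DKMS}. For uniformly convex integrands, singular minimizers exist in dimension three and higher \cite{SY,MS}, but not in the plane. The known convex examples are homogeneous, and a theorem of Phillips \cite{Phillips} excludes one-homogeneous singularities in the planar polyconvex problem.

The first singular minimizer in the plane was found recently by Guerra and Tione \cite{GT}. Following an ansatz which they credit to Kirchheim and \v Sver\'ak, they consider the map $u\colon\B\to\C^3\cong\R^6$ given, for $z=re^{i\theta}$, by
\begin{equation}\label{eq:u}
u=(u_1,u_2,u_3)\equiv\bigl(r^{1+i}e^{i\theta},\ r^{1+2i}e^{i\theta},\ r^{1+3i}e^{3i\theta}\bigr).
\end{equation}
This map is Lipschitz, and $\D u$ is discontinuous at $0$; see \eqref{eq:Du}. We give a new proof of their main result, \cite[Theorem 1.2]{GT}, with ``smooth'' improved to ``real-analytic''.

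\begin{theorem}\label{thm:main}
There exists a real-analytic, strongly polyconvex $F\colon\R^{6\times2}\to\R$ with $\sup|F''|<\infty$ such that the map \eqref{eq:u} satisfies
\[
\int_{\B}F(\D u)\,\dd x<\int_{\B}F(\D v)\,\dd x
\qquad\text{for every } v\in u+W^{1,2}_0(\B,\R^6),\ v\neq u.
\]
\end{theorem}

We keep the starting point of \cite{GT}: the torus $K\equiv\D u(\B\setminus\{0\})$, its symmetries, a system $\Phi=0$ of six relations among the minors of its elements, and the plan of finding an integrand $F\geq0$ which vanishes exactly on $K$. The proof in \cite{GT} then has three parts, and we replace each of them.

First, \cite{GT} solves the system $\Phi=0$ by elimination, and separately checks by computer that a $10\times12$ matrix has full rank. We use two polynomial identities to prove the single estimate $\dist(\cdot,K)\leq C|\Phi|$ on a ball, which does the work of both steps.

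Second, \cite{GT} extends $\dist^2(\cdot,K)$ from a neighborhood of $K$ to a polyconvex function, using extension theorems of Yan \cite{Yan} and several rounds of gluing. We instead write $F$ down:
\begin{equation}\label{eq:F}
F\equiv N-3+\sqrt{(1+N)^2-8\langle\ell,\Phi\rangle+\Lambda|\Phi|^2},\qquad N(A)\equiv\frac{|A|^2}{28}.
\end{equation}
Here $\Lambda$ is a large constant and $\ell$ is a Lagrange multiplier for $N$ under the constraint $\Phi=0$. Such multipliers appear in \cite[Lemma 3.4]{GT}, and combining a variable multiplier with a quadratic penalty is the idea of Fletcher's exact penalty function \cite{Fletcher}. The new observation is that, by symmetry, $\ell$ can be taken \emph{affine} in $A$. This makes the polyconvexity of \eqref{eq:F} immediate.

Third, \cite{GT} obtains uniqueness by classifying all local solutions of $\D v\in K$, using quasiregular maps and a regularity theorem of Lamy, Lorent and Peng \cite{LLP}. Only the following statement is needed.

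\begin{theorem}\label{thm:unique}
If $v\in u+W^{1,2}_0(\B,\R^6)$ and $\D v\in K$ a.e., then $v=u$.
\end{theorem}

We prove it by writing a suitable square as a null Lagrangian. The use of null Lagrangians which depend on the map itself is familiar from extremal problems in geometric function theory; see \cite{IMO}.

No result of \cite{GT} is used below, and every computation is done by hand. We do not recover the local classification, nor the equality $F=\dist^2(\cdot,K)$ near $K$; neither is part of their main theorem.

\section{The range of the differential}\label{sec:range}

In this section we describe $K$ and show that the relations of \cite{GT} control the distance to it.

\subsection{Notation}

We identify $A\in\R^{6\times2}$ with the three complex one-forms $\alpha_j=a_j\,\dd z+b_j\,\dd\bar z$ whose real and imaginary parts are the rows of $A$. Thus $|A|^2=2\sum_j(|a_j|^2+|b_j|^2)$, and for $A=\D v$ we have $a_j=\p v_j$ and $b_j=\bar\p v_j$, where $\p,\bar\p$ are the Wirtinger derivatives. Since
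\begin{equation}\label{eq:minors}
\alpha_j\wedge\alpha_k=(a_jb_k-a_kb_j)\,\dd z\wedge\dd\bar z,\qquad
\alpha_j\wedge\ol{\alpha_k}=(a_j\bar a_k-b_j\bar b_k)\,\dd z\wedge\dd\bar z,
\end{equation}
the expressions in parentheses are complex linear combinations of $2\times2$ minors of $A$.

For $p,q\in\C$ with $|p|=|q|=1$, set
\[
\mc T_{p,q}\begin{bmatrix}a_1&b_1\\a_2&b_2\\a_3&b_3\end{bmatrix}
\equiv\begin{bmatrix}p\,a_1&q\,b_1\\p^2a_2&pq\,b_2\\p^2q\,a_3&pq^2b_3\end{bmatrix},
\qquad
A_*\equiv\begin{bmatrix}1+\frac i2&\frac i2\\1+i&i\\2+\frac{3i}2&-1+\frac{3i}2\end{bmatrix}.
\]
The maps $\mc T_{p,q}$ form a group of linear isometries. From
\begin{equation}\label{eq:wirt}
\p\bigl(r^{1+i\omega}e^{ik\theta}\bigr)=\tfrac{1+k+i\omega}{2}\,r^{i\omega}e^{i(k-1)\theta},\qquad
\bar\p\bigl(r^{1+i\omega}e^{ik\theta}\bigr)=\tfrac{1-k+i\omega}{2}\,r^{i\omega}e^{i(k+1)\theta}
\end{equation}
we get
\begin{equation}\label{eq:Du}
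\D u=\mc T_{p,q}A_*,\qquad p=r^i,\quad q=r^ie^{2i\theta}.
\end{equation}
Hence $K$ is the orbit of $A_*$. As $|A_*|^2=28$, the function $N$ in \eqref{eq:F} equals $1$ on $K$. We will work in the ball
\[
\mc B\equiv\{A: N(A)\leq3\}.
\]

\subsection{The relations between minors}

Let $H\equiv a_1b_2-a_2b_1$. Up to their order and a constant factor, the relations of \cite{GT} are
\begin{align*}
\Phi_1&\equiv|a_1|^2-|b_1|^2-1, &
\Phi_2&\equiv|a_3|^2-|b_3|^2-3,\\
\Phi_3&\equiv a_2\bar a_1-b_2\bar b_1-a_1, &
\Phi_4&\equiv a_3\bar a_1-b_3\bar b_1+2ib_2,\\
\Phi_5&\equiv a_3\bar a_2-b_3\bar b_2+(3+4i)b_1, &
\Phi_6&\equiv(3-4i)H-a_3.
\end{align*}
The map $\Phi\equiv(\Phi_1,\dots,\Phi_6)$ takes values in $\R^2\times\C^4$, on which we use the inner product $\langle Y,Z\rangle=\Re\sum_j\ol{Y_j}Z_j$. By \eqref{eq:minors}, $\Phi(A)$ is an affine function of the entries and minors of $A$. Substitution gives $\Phi(A_*)=0$ and
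\begin{equation}\label{eq:equiv}
\Phi\circ\mc T_{p,q}=(\Phi_1,\ \Phi_2,\ p\,\Phi_3,\ pq\,\Phi_4,\ q\,\Phi_5,\ p^2q\,\Phi_6).
\end{equation}
In particular $\Phi=0$ on $K$. The following is a quantitative converse.

\begin{lemma}\label{lem:error}
There is $C>0$ such that $\dist(A,K)\leq C|\Phi(A)|$ for all $A\in\mc B$.
\end{lemma}

\begin{proof}
Since $\mc B$ is bounded, we may assume that $|\Phi(A)|$ is smaller than a suitable absolute constant. Both sides of the inequality are invariant under $\mc T_{p,q}$, so we may also assume that
\[
b_1=it,\qquad b_2=it',\qquad t,t'\geq0.
\]
Write $X\approx Y$ if $|X-Y|\leq C|\Phi(A)|$ for an absolute constant $C$. All quantities below are bounded, so such relations may be added, multiplied, and divided by quantities which are bounded away from zero. We show that $A\approx A_*$.

As $\Phi_1,\Phi_2,\Phi_6$ are small, $a_1$, $a_3$ and $H$ are bounded away from zero. Expanding the definitions gives the two identities
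\begin{align}
\bar b_2\Phi_4-\bar b_1\Phi_5+\ol H\,\Phi_6&=(3-4i)|H|^2-(3+4i)|b_1|^2+2i|b_2|^2,\label{eq:id1}\\
b_1\Phi_3-b_2\Phi_1&=b_2-a_1b_1-\bar a_1H.\label{eq:id2}
\end{align}
The real and imaginary parts of \eqref{eq:id1} yield $t^2\approx|H|^2$ and $t'^2\approx4|H|^2$. Thus $t\approx|H|$ and $t'\approx2|H|$. In particular $b_1$ is bounded away from zero and $b_2\approx2b_1$, so \eqref{eq:id2} becomes
\begin{equation}\label{eq:key}
(2-a_1)\,b_1\approx\bar a_1H.
\end{equation}
Taking squared moduli, we find $|2-a_1|^2\approx|a_1|^2$, that is, $\Re a_1\approx1$. Then $2-a_1\approx\bar a_1$, and \eqref{eq:key} gives $H\approx b_1$.

Put $s\equiv\Im a_1$. The definition of $H$, the relation $\Phi_6\approx0$ and the relation $\Phi_4/b_1\approx0$ now give, in turn,
\[
a_2\approx2a_1-1,\qquad a_3\approx(3-4i)b_1,\qquad (3-4i)\bar a_1+b_3+4i\approx0.
\]
Therefore
\[
A\approx\begin{bmatrix}1+is&it\\1+2is&2it\\(4+3i)t&(4+3i)s-3\end{bmatrix}.
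\]
Finally, $\Phi_1\approx s^2-t^2$ and $\Phi_2\approx25(t^2-s^2)+24s-12$. Hence $s\approx\frac12$ and, as $t\geq0$, also $t\approx\frac12$. For $s=t=\frac12$ the matrix above is $A_*$.
\end{proof}

\section{A strongly polyconvex integrand vanishing on the range}\label{sec:integrand}

We now choose $\ell$ and $\Lambda$ in \eqref{eq:F}, and then deduce Theorem \ref{thm:main}.

\begin{lemma}\label{lem:mult}
There are an affine map $\ell\colon\R^{6\times2}\to\R^2\times\C^4$ and $C_0>0$ such that
\[
E\equiv N-1-\langle\ell,\Phi\rangle\qquad\text{satisfies}\qquad|E|\leq C_0|\Phi|^2\quad\text{on }\mc B.
\]
\end{lemma}

\begin{proof}
Let $X\in\ker\Phi'(A_*)$. As $\tau\to0$, Lemma \ref{lem:error} gives $\dist(A_*+\tau X,K)=O(\tau^2)$. Since $N=1$ on $K$, it follows that $N'(A_*)X=0$. By linear algebra, there is then $\mu\in\R^2\times\C^4$ with $N'(A_*)=\langle\mu,\Phi'(A_*)\,\cdot\,\rangle$. No entry of $A_*$ is zero, so we can choose $\gamma\in\R^2\times\C^4$ such that
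\[
\ell(A)\equiv(\gamma_1,\ \gamma_2,\ \gamma_3a_1,\ \gamma_4b_2,\ \gamma_5b_1,\ \gamma_6a_3)
\]
satisfies $\ell(A_*)=\mu$. As $\Phi(A_*)=0$, we get $E(A_*)=0$ and $E'(A_*)=0$.

Under $\mc T_{p,q}$, the components of $\ell$ are multiplied by the same factors as those of $\Phi$ in \eqref{eq:equiv}. Hence $E\circ\mc T_{p,q}=E$, and so $E$ and $E'$ vanish on all of $K$. Taylor's formula gives $|E|\leq C\dist^2(\cdot,K)$ on $\mc B$, and we conclude by Lemma \ref{lem:error}.
\end{proof}

\begin{proposition}\label{prop:F}
For $\Lambda$ large, \eqref{eq:F} defines a real-analytic, strongly polyconvex function with
\[
\sup|F''|<\infty,\qquad F\geq0,\qquad F^{-1}(0)=K.
\]
\end{proposition}

\begin{proof}
Write $\ell(A)=L(1,A)$ with $L$ linear, and consider the quadratic form
\[
Q(\tau,A,Y)\equiv\tau^2+2N(A)-8\langle L(\tau,A),Y\rangle+\Lambda|Y|^2
\]
on $\R\times\R^{6\times2}\times(\R^2\times\C^4)$. By Young's inequality, we can fix $\Lambda\geq8C_0+1$ so that $Q$ is positive definite. The polynomial $P$ under the square root in \eqref{eq:F} can be written in two ways:
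\begin{align}
P(A)&=N(A)^2+Q(1,A,\Phi(A)),\label{eq:P1}\\
P(A)&=(3-N(A))^2+8E(A)+\Lambda|\Phi(A)|^2.\label{eq:P2}
\end{align}

\emph{Regularity.} By \eqref{eq:P1}, $P(A)\geq c(1+|A|)^4$ for some $c>0$, so $F$ is real-analytic. As $P$ has degree four, $|P'|\leq CP^{3/4}$ and $|P''|\leq CP^{1/2}$. Hence
\[
F''=N''+\frac{P''}{2P^{1/2}}-\frac{P'\otimes P'}{4P^{3/2}}
\]
is bounded.

\emph{Strong polyconvexity.} Since $\sqrt Q$ is a norm, both $N(A)$ and $\sqrt{Q(1,A,Y)}$ are nonnegative convex functions of $(A,Y)$. The Euclidean length of a pair of such functions is convex, so
\[
G(A,Y)\equiv\sqrt{N(A)^2+Q(1,A,Y)}
\]
is convex. By \eqref{eq:P1}, $F(A)-\frac1{28}|A|^2=G(A,\Phi(A))-3$. This is polyconvex, because $(A,\Phi(A))$ depends affinely on the entries and minors of $A$.

\emph{The zero set.} Outside $\mc B$ we have $F\geq N-3>0$. On $\mc B$, \eqref{eq:P2} and Lemma \ref{lem:mult} give
\[
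F\geq\sqrt{(3-N)^2+|\Phi|^2}-(3-N)\geq0.
\]
Thus $F(A)=0$ forces $\Phi(A)=0$, and then $A\in K$ by Lemma \ref{lem:error}. Conversely, on $K$ we have $N=1$ and $\Phi=0$, so $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F$ as in Proposition \ref{prop:F}. The energy of $u$ is zero, and no map has negative energy. A competitor $v$ with zero energy satisfies $\D v\in K$ a.e., so it equals $u$ by Theorem \ref{thm:unique}, which is proved in the next section.
\end{proof}

\begin{remark*}
The square root serves only to bound $F''$. The quartic polynomial
\[
8E+\Lambda|\Phi|^2=6N-9+Q(1,\cdot,\Phi)
\]
is already strongly polyconvex and nonnegative, with zero set $K$. Indeed, the left-hand side is at least $|\Phi|^2$ on $\mc B$, and the right-hand side is positive outside $\mc B$.
\end{remark*}

\section{Uniqueness for the inclusion: proof of Theorem \ref{thm:unique}}

For Lipschitz functions $f,g\colon\ol{\B}\to\C$, set
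\[
\{f,g\}\equiv\p f\,\ol{\p g}-\bar\p f\,\ol{\bar\p g},\qquad\text{so that}\qquad
\dd f\wedge\dd\bar g=\{f,g\}\,\dd z\wedge\dd\bar z.
\]
This is a linear combination of Jacobian determinants of the real and imaginary parts of $f$ and $g$. By Stokes' theorem, $\int_{\B}\{f,g\}\,\dd x$ depends only on the boundary values of $f$ and $g$.

Let $v$ be as in Theorem \ref{thm:unique}. Since $K$ is bounded, $v$ is Lipschitz on $\ol{\B}$, and $v=u$ on $\p\B$. We have $\D v=\mc T_{p,q}A_*$ a.e., where the unimodular functions $p,q$ are determined by the first component $w\equiv v_1$ through
\begin{equation}\label{eq:w}
\p w=\bigl(1+\tfrac i2\bigr)p,\qquad\bar\p w=\tfrac i2\,q.
\end{equation}
So it suffices to prove that $w=u_1$: then $\D v=\D u$ a.e., and hence $v=u$.

As in \cite[Section 4]{GT}, we first identify the product $pq$. The relations $\Phi_1=\Phi_4=0$ say that $\{w,w\}=1$ and $\{v_3,w\}=2pq$. By the chain rule,
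\[
\{w^2,w^2\}=4|w|^2,\qquad\{v_3,w^3\}=6pq\,\bar w^2,
\]
and therefore
\begin{equation}\label{eq:square}
|w-pq\,\bar w|^2=2|w|^2-2\Re(pq\,\bar w^2)=\tfrac12\{w^2,w^2\}-\tfrac13\Re\{v_3,w^3\}\qquad\text{a.e.}
\end{equation}
The integral of the right-hand side depends only on the boundary values of $v$, so it is the same for $v$ and for $u$. For $u$ the left-hand side vanishes, since $pq=r^{2i}e^{2i\theta}=u_1/\bar u_1$ by \eqref{eq:Du}. Hence it vanishes a.e.\ for $v$ as well. Moreover $w\neq0$ a.e., because $\D w=0$ a.e.\ on $\{w=0\}$, whereas $\p w\neq0$ a.e.\ by \eqref{eq:w}. We have shown that
\begin{equation}\label{eq:pq}
w/\bar w=pq\qquad\text{a.e.\ in }\B.
\end{equation}

Now let $\sigma(\zeta)\equiv\zeta|\zeta|^{-i}$, with $\sigma(0)\equiv0$. This is the inverse of the map $z\mapsto z|z|^i$ which defines $u_1$. It is Lipschitz on $\C$, and by \eqref{eq:wirt}, for $\zeta\neq0$,
\[
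\p\sigma=\bigl(1-\tfrac i2\bigr)|\zeta|^{-i},\qquad
\bar\p\sigma=-\tfrac i2\,|\zeta|^{-i}\,\zeta/\bar\zeta.
\]
Using the chain rule, \eqref{eq:w} and \eqref{eq:pq}, we find that a.e.\ in $\B$
\[
\bar\p(\sigma\circ w)=\p\sigma(w)\,\bar\p w+\bar\p\sigma(w)\,\ol{\p w}
=\tfrac i2\bigl(1-\tfrac i2\bigr)|w|^{-i}\,(q-pq\,\bar p)=0.
\]
By Weyl's lemma, the Lipschitz function $\sigma\circ w$ is holomorphic in $\B$. It equals $\sigma\circ u_1=z$ on $\p\B$, hence also in $\B$ by the maximum principle. Thus $w=u_1$, which completes the proof.\qed

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.5pt}

\bibitem{Ball} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 63 (1977), 337--403.

\bibitem{DKMS} C. De Filippis, J. Kristensen, G. Mingione and A. Strong. The singular set of minima of multiple integrals. arXiv:2609.11546, 2026.

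\bibitem{Evans} L.~C. Evans. Quasiconvexity and partial regularity in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 95 (1986), 227--252.

\bibitem{Fletcher} R. Fletcher. A class of methods for nonlinear programming with termination and convergence properties. In \emph{Integer and Nonlinear Programming} (J. Abadie, ed.), North-Holland, 1970.

\bibitem{GT} A. Guerra and R. Tione. A singular minimizer of a smooth strongly polyconvex functional in two dimensions. arXiv:2609.32404, 2026.

\bibitem{IMO} T. Iwaniec, G. Martin and J. Onninen. Energy-minimal principles in geometric function theory. arXiv:2107.09792, 2021.

\bibitem{KM} J. Kristensen and G. Mingione. The singular set of Lipschitzian minima of multiple integrals. \emph{Arch. Ration. Mech. Anal.} 184 (2007), 341--369.

\bibitem{LLP} X. Lamy, A. Lorent and G. Peng. On regularity and rigidity of $2\times2$ differential inclusions into non-elliptic curves. arXiv:2404.02121, 2024.

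\bibitem{MS} C. Mooney and O. Savin. Some singular minimizers in low dimensions in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1--22.

\bibitem{Phillips} D. Phillips. On one-homogeneous solutions to elliptic systems in two dimensions. \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 39--42.

\bibitem{SY} V. \v Sver\'ak and X. Yan. A singular minimizer of a smooth strongly convex functional in three dimensions. \emph{Calc. Var. Partial Differential Equations} 10 (2000), 213--221.

\bibitem{Yan} M. Yan. Extension of convex function. \emph{J. Convex Anal.} 21 (2014), 965--987.

\end{thebibliography}
}

\end{document}
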